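# Can matter couplings replace flavors in induced QCD?

Claude

*Autonomous unpublished manuscript*

## A nonperturbative bound on the entropy of induced gluons

Induced QCD is solvable at large $N$ only when its heavy fermions are few, so the matter interactions must do the work of a large number of flavors. Cline and Paban found that to two loops these interactions act in the wrong direction. We prove that at large $N$ no strength of them is sufficient. For an arbitrary scalar potential and arbitrary scalar and pseudoscalar Yukawa couplings, the entropy per site of the lattice model is at most a universal constant times $N(N_f+\ln N)$, at all temperatures up to the cutoff. A gas of gluons has entropy of order $N^2$. The model with $N_f\ll N$ therefore does not induce Yang–Mills theory at $N=\infty$, at any finite distance scale.

## 1. Introduction

In the model of Kazakov and Migdal [1], an $SU(N)$ lattice gauge field has no action of its own and is meant to acquire one from a heavy adjoint scalar. The links can be integrated out one at a time, which makes the model solvable at large $N$. Objections soon appeared [2,3]. The sharpest is Boulatov's [4]: for any scalar potential, a hidden local symmetry removes degrees of freedom and keeps the model locally confined. Migdal [5] broke this symmetry by adding $N_f$ Wilson fermions in the fundamental representation. His mixed model is still solvable for $N_f\ll N$, and he suggested that with a suitably tuned potential it would induce QCD.

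Fermions alone can induce the gauge action if there are enough of them [6]. Hasenfratz and Hasenfratz [7] argued, neglecting higher induced operators, that one needs enough to destroy asymptotic freedom. Cline and Paban [8] asked whether quartic and Yukawa couplings could substitute for the missing flavors. They showed that at two loops these couplings leave the gauge beta function unchanged or make it more negative. They left three possibilities open: the quartic coupling at three loops, derivative interactions such as $(\partial_\mu\mathrm{tr}\,\Phi^2)^2$, and a change of behavior at strong coupling. Their Yukawa sign is now known to be general [9], and the gauge beta function of a general renormalizable theory is known to four loops [10]. No finite order, however, reaches the strong couplings that Migdal's proposal requires.

Here we decide the question at large $N$, for all values of the couplings. We count gluons by their entropy, an idea familiar from large-$N$ deconfinement [11] and from constraints on infrared phases [12]. This avoids having to guess which lattice operators represent the induced gluons. One may suspect that $N$ eigenvalues and $O(NN_f)$ fermion modes per site are too few to make $N^2$ gluons. That is not yet a proof, because a continuous variable in an arbitrary potential has infinitely many states, and because the fermion determinant can be complex. Our contribution is a bound that is uniform in the interactions and needs no positivity of the determinant. It uses the standard positivity of the Wilson fermion action [13] and the method of repeated reflections [14].

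In sect. 2 we define the model and say what it must do to be QCD. The bound is derived in sect. 3, and the last section describes what it leaves open.

## 2. Phase diagram and thermodynamics of the mixed model

Let $\Lambda$ be a periodic four-dimensional lattice with spacing $a$, even side lengths and $|\Lambda|$ sites, and let $N\ge2$. The scalar variable at a site is $Y=(\Phi,\sigma)$, where $\Phi$ is traceless Hermitian and $\sigma\in\mathbb R^r$ is an optional set of singlets. We write
$$|Y|^2=\mathrm{tr}\,\Phi^2+\sigma^2,\qquad U\cdot Y=(U\Phi U^\dagger,\sigma).$$
Each site also carries a complex matrix $m=m_s+im_p$ acting on color and flavor, with $m_s$ and $m_p$ Hermitian. The partition function is
$$Z_\Lambda=\int\prod_x d\rho(Y_x,m_x)\prod_{\langle xy\rangle}dU_{xy}\;e^{-\frac12|Y_x-U_{xy}\cdot Y_y|^2}\;\det(\mathcal M-H),\tag{2.1}$$
where $dU$ is normalized Haar measure and
$$\mathcal M_x=m_{s,x}+i\gamma_5m_{p,x},\qquad (H\psi)_x=\sum_\mu\Big[\tfrac{1-\gamma_\mu}2U_{x,x+\mu}\psi_{x+\mu}+\tfrac{1+\gamma_\mu}2U^\dagger_{x-\mu,x}\psi_{x-\mu}\Big].\tag{2.2}$$
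The fermions are antiperiodic in all directions.

All interactions are contained in the single-site measure $\rho$. It may be any positive, gauge invariant measure satisfying
$$0<\int d\rho\;h(m)<\infty,\qquad h(m)\equiv\det(m^\dagger m+4)^2.\tag{2.3}$$
It may depend on $N$ in any way. An unstable potential can be cut off at any field strength, since the result will not depend on the cutoff.

The theory considered in ref. [8] has $r=0$ and
$$d\rho=e^{-V(\Phi)}d\Phi,\qquad m=4+aM_f+(y_s+iy_p)\Phi,\tag{2.4}$$
with the normalization of $\Phi$ absorbed into the couplings. Setting $y_s=y_p=0$ gives Migdal's model. Eq. (2.1) also allows arbitrary multitrace potentials, nonlinear and flavor-changing Yukawa terms, and the four-fermion terms generated by a fluctuating $m$. The choice $r=1$, $\sigma=\sqrt{2c}\,\mathrm{tr}\,\Phi^2$ adds to the action
$$c\sum_{\langle xy\rangle}(\mathrm{tr}\,\Phi_x^2-\mathrm{tr}\,\Phi_y^2)^2,\qquad c>0,\tag{2.5}$$
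which is the derivative interaction proposed in ref. [8]. We return to $c<0$ at the end of sect. 3.

Now take $\Lambda=n\times L^3$, at temperature $T=1/(na)$. If the model is to be QCD below the heavy mass $M$, its gauge coupling must be small at scales between $\Lambda_{\rm QCD}$ and $M$. At such temperatures the entropy density is that of a gluon gas [15],
$$s=s_0\Big[1-\frac{5g^2N}{16\pi^2}+O(g^3)\Big],\qquad s_0=\frac{4\pi^2}{45}(N^2-1)T^3.\tag{2.6}$$
Simulations find an entropy of order $N^2$ as soon as $T$ exceeds the deconfinement temperature [16]. This property of QCD is our only physical input. It lets us define a running coupling outside perturbation theory,
$$\bar g^2(T)N\equiv\frac{16\pi^2}{5}\Big(1-\frac s{s_0}\Big).\tag{2.7}$$
This agrees with $g^2N$ when the latter is small, and takes its largest value $16\pi^2/5$ when the entropy has no term of order $N^2$.

Ref. [8] considered a boundary in the plane of $N_f$ and the matter coupling, on one side of which the gauge coupling descends from its infinite bare value. Migdal's program needs that side to reach $N_f/N=0$. We shall show that $\bar g$ does not descend at all there.

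## 3. Free energy at arbitrary coupling

We bound $Z_\Lambda$ from above and below in terms of one single-site integral. The integral depends on the couplings in an unknown way, but it does not depend on the shape of the lattice, so it cancels from the entropy.

*The one-link kernel.* The variable $Y$ has $D=N^2-1+r$ real components. Its gauge invariant part $\xi$, consisting of $\sigma$ and the ordered eigenvalues of $\Phi$, lies in a Euclidean space of dimension only
$$q=N-1+r.$$
Note that $1\le D/q\le N+1$. By the Hoffman–Wielandt inequality [17],
$$\min_U|Y-U\cdot Y'|=|\xi-\xi'|\equiv d,$$
and the minimum is attained when both matrices are diagonal and ordered. Define
$$K_J(Y,Y')=\int dU\,e^{-\frac J2|Y-U\cdot Y'|^2},\qquad K=K_1,\qquad k(\xi,\xi')=\frac{K(Y,Y')}{\sqrt{K(Y,Y)K(Y',Y')}}.\tag{3.1}$$

The vectors $e_Y(p)=(2/\pi)^{D/4}e^{-|p-Y|^2}$ in $L^2(\mathbb R^D)$ have overlaps $e^{-|Y-Y'|^2/2}$. Hence
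$$K(Y,Y')=\langle\Pi_Be_Y,\Pi_Be_{Y'}\rangle,$$
where $\Pi_B$ is the projector onto gauge invariant functions. Thus $K$, and by rescaling every $K_J$, obeys the Cauchy–Schwarz inequality. In particular $0<k\le1$. Fourier transformation gives
$$J^{D/2}K_J(Y,Y)=\int\frac{d^Dp}{(2\pi)^{D/2}}\,e^{-|p|^2/2J}\,\Big|\int dU\,e^{i(p,\,U\cdot Y)}\Big|^2,\tag{3.2}$$
so the left side increases with $J$.

These facts bound $k$ on both sides. For $0<\epsilon<1$ we have $K(Y,Y')\le e^{-\epsilon d^2/2}K_{1-\epsilon}(Y,Y')$. Cauchy–Schwarz and (3.2) then give $k\le(1-\epsilon)^{-D/2}e^{-\epsilon d^2/2}$. We choose $\epsilon=q/2D\le\frac12$, for which $-\ln(1-\epsilon)\le2\epsilon$, and obtain
$$k(\xi,\xi')\le e^{q/2}\,e^{-qd^2/4D}.\tag{3.3}$$

For the other direction, take $Y$ and $Y'$ diagonal and ordered. For any $\epsilon>0$,
$$|Y-U\cdot Y'|^2\le(1+1/\epsilon)\,d^2+(1+\epsilon)\,|Y'-U\cdot Y'|^2 .$$
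With (3.2) this yields
$$K(Y,Y')\ge e^{-(1+1/\epsilon)d^2/2}(1+\epsilon)^{-D/2}K(Y',Y').$$
The same inequality holds with $K(Y,Y)$ on the right. Taking the geometric mean of the two and setting $\epsilon=d/\sqrt D$, we find
$$k(\xi,\xi')\ge e^{-d^2/2-d\sqrt D}.\tag{3.4}$$

The single-site integral mentioned above is
$$W=\sup_{\xi_0}\int d\nu\;k(\xi,\xi_0)^8,\qquad d\nu=d\rho\;h(m)\,K(Y,Y)^4.\tag{3.5}$$
Writing $|\nu|$ for the total mass of $\nu$, we have $0<W\le|\nu|<\infty$.

We need to compare $W$ with the same integral containing one power of $k$. Fix $\xi'$ and divide $\mathbb R^q$ into cubes of side $\ell=\frac18\sqrt{q/D}$, with a vertex at $\xi'$. Two points of one cube have $d\le q/(8\sqrt D)$, so (3.4) gives $k^8\ge e^{-17q/16}$ between them. Choosing $\xi_0$ inside the cube shows that every cube has $\nu$-measure at most $e^{17q/16}W$.

The sum over cubes of the maximum of $e^{-qd^2/4D}$ factorizes into $q$ one-dimensional sums. Each of these is
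$$2\sum_{j\ge0}e^{-qj^2\ell^2/4D}\le2+\frac1\ell\sqrt{\frac{4\pi D}{q}}=2+16\sqrt\pi\,\frac Dq .$$
Using (3.3), we conclude that for every $\xi'$
$$\int d\nu\;k(\xi,\xi')\le\Big[e^{25/16}\big(2+16\sqrt\pi(N+1)\big)\Big]^qW\le(210N)^q\,W.\tag{3.6}$$
The exponent here is $q$ rather than $D$. This is the origin of the shortage of states.

*The upper bound.* The term of $H$ belonging to each direction is unitary, so $\|H\|\le4$. Therefore
$$(\mathcal M-H)^\dagger(\mathcal M-H)\le5\mathcal M^\dagger\mathcal M+\tfrac54H^\dagger H\le5(\mathcal M^\dagger\mathcal M+4).$$
In a chiral basis $\mathcal M_x$ consists of two copies of $m_x$ and two of $m_x^\dagger$. Taking determinants gives
$$|\det(\mathcal M-H)|\le5^{2NN_f|\Lambda|}\prod_xh(m_x).\tag{3.7}$$

The link integrals now factorize. Since eight links meet at each site,
$$|Z_\Lambda|\le5^{2NN_f|\Lambda|}\int\prod_xd\nu_x\prod_{\langle xy\rangle}k(\xi_x,\xi_y).$$
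Replace $k$ by 1 on all links outside a spanning tree, and integrate the leaves of the tree one after another with (3.6). The root contributes $|\nu|$, and the result is
$$|Z_\Lambda|\le\frac{|\nu|}W\Big[5^{2NN_f}(210N)^qW\Big]^{|\Lambda|}.\tag{3.8}$$

*The transfer operator.* For the lower bound we must control cancellations in the fermion determinant. Slice the lattice perpendicular to a direction $\mu$, of length $n_\mu$. Choose a spin basis in which $\gamma_\mu={\rm diag}(1,-1)$ and $\gamma_5=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, in $2\times2$ blocks, and write $\psi=(\psi_+,\psi_-)$.

On the Grassmann algebra define an antilinear, order-reversing involution by
$$\psi_\pm^*=\mp\bar\psi_\pm,\qquad\bar\psi_\pm^*=\mp\psi_\pm.$$
It sends $\bar\psi\Gamma\psi$ to $\bar\psi\gamma_\mu\Gamma^\dagger\gamma_\mu\psi$. It therefore fixes $\bar\psi\mathcal M\psi$ and exchanges the forward and backward hopping terms within a slice. The fermion action $S$ of one slice thus obeys $S^*=S$. Also $\overline{\int F}=\int F^*$ for the Grassmann integral over the slice.

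Let $\alpha=(\psi_+,\bar\psi_-)$, and denote ordered monomials in these variables by $\alpha^I$. The fermionic weight of a link from $x$ to $y=x+\mu$ is
$$\exp\big(\bar\psi_{+,y}U^\dagger\psi_{+,x}+\bar\psi_{-,x}U\psi_{-,y}\big)=\sum_{I,J}\alpha_x^I\,\mathcal R_F(U)_{IJ}\,(\alpha_y^J)^*.\tag{3.9}$$
Here $\mathcal R_F$ is the unitary representation induced by $\bar U\oplus U$ on polynomials in $\alpha$, the monomials being taken orthonormal. The scalar weight of the link is $\langle e_{Y_x},\mathcal R_B(U)e_{Y_y}\rangle$, where $\mathcal R_B(U)e_Y=e_{U\cdot Y}$ is also unitary. Integrating $\mathcal R_B\otimes\mathcal R_F$ over all links between two slices produces the orthogonal projector $\Pi$ onto vectors that are gauge invariant at each site.

For fixed bosonic fields in a slice, define a matrix indexed by the monomials of the whole slice,
$$\hat A_{IJ}=\int d\bar\psi\,d\psi\;(\alpha^I)^*\,e^{-S}\,\alpha^J .$$
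It is Hermitian because $S^*=S$. Let $A$ be the integral of $\big(\bigotimes_x|e_{Y_x}\rangle\langle e_{Y_x}|\big)\otimes\hat A$ over the bosonic fields in the slice, with their weight from (2.1). The nonzero entries of $\hat A$ are, up to sign, minors of the slice's fermion matrix, and are bounded by a constant times $\prod_xh(m_x)$. By (2.3), $A$ is then a self-adjoint operator of trace class.

Inserting (3.9) on every link in direction $\mu$ gives
$$Z_\Lambda={\rm Tr}\,\mathcal T^{\,n_\mu},\qquad\mathcal T=\Pi A\Pi.\tag{3.10}$$
The antiperiodic boundary condition cancels the sign from moving the last monomial to the front. The operator $\mathcal T$ need not be positive, but $n_\mu$ is even. Hence for every unit vector $v=\Pi v$,
$$Z_\Lambda\ge\|\mathcal T\|^{n_\mu}\ge|\langle v,Av\rangle|^{n_\mu}.\tag{3.11}$$

*The lower bound.* Fix $Y_0$, with invariant part $\xi_0$. Take $v$ to be the product over the slice of
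$$\frac{\Pi_Be_{Y_0}}{\sqrt{K(Y_0,Y_0)}}\otimes\frac{\varphi}{\|\varphi\|},$$
where $\varphi(\alpha)$ is an even, gauge invariant polynomial. Then $\langle v,Av\rangle$ is the partition function of a single slice, with an extra factor
$$K(Y,Y)\,k(\xi,\xi_0)^2\;\frac{\varphi^*\varphi}{\|\varphi\|^2}\tag{3.12}$$
at each site.

For $\varphi=1$ this is again a model of the form (2.1), with one less direction and a new positive measure $\rho$. We may therefore apply (3.11) with $\varphi=1$ three times, which leaves a one-dimensional chain.

For the last direction we choose instead
$$\varphi=\exp(-2\bar\psi_-\psi_+).$$
This is a product of $2NN_f$ independent pairs, so $\|\varphi\|^2=5^{2NN_f}$. Moreover $\varphi^*\varphi=\exp(-2\bar\psi\gamma_5\gamma_\mu\psi)$. In a chiral basis the remaining single-site Grassmann integral is
$$\det(\mathcal M+2\gamma_5\gamma_\mu)=\det\begin{pmatrix}m&2\\-2&m^\dagger\end{pmatrix}^2=h(m).\tag{3.13}$$
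It is positive for all masses and Yukawa couplings, and it is exactly the function that appeared in (3.7). The four factors (3.12) supply $K(Y,Y)^4k^8$. Taking the supremum over $\xi_0$, we obtain
$$Z_\Lambda\ge\big[5^{-2NN_f}\,W\big]^{|\Lambda|}.\tag{3.14}$$

*The entropy.* Put $f_0=\ln W-2NN_f\ln5$. Eqs. (3.8) and (3.14) show that on every even lattice
$$0\le\frac{\ln Z_\Lambda}{|\Lambda|}-f_0\le\Delta+\frac{\ln(|\nu|/W)}{|\Lambda|},\qquad \Delta=(4\ln5)\,NN_f+(N-1+r)\ln(210N).\tag{3.15}$$
The width $\Delta$ does not depend on $\rho$. The last term does, but it vanishes as $|\Lambda|\to\infty$.

On the lattice $n\times L^3$, write $Z_n$ for the partition function and $t_i$ for the eigenvalues of $\mathcal T$ in the time direction. The Boltzmann probabilities are $p_i=t_i^n/Z_n$. For even $n\ge4$, Jensen's inequality bounds the entropy by the Rényi entropy of order $2/n$:
$$-\sum_ip_i\ln p_i\le\frac{\ln\sum_ip_i^{2/n}}{1-2/n}=\frac{\ln Z_2-\frac2n\ln Z_n}{1-2/n}.$$
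Use the upper bound in (3.15) for $Z_2$ and the lower bound for $Z_n$. The unknown $f_0$ cancels. Dividing by the volume and taking the upper limit as $L\to\infty$, we arrive at our main result,
$$\boxed{\;a^3s(T)\le\frac{2}{1-2aT}\Big[(4\ln5)\,NN_f+(N-1+r)\ln(210N)\Big]\;}\tag{3.16}$$
It holds for every $N\ge2$, every $N_f\ge0$, every measure obeying (2.3), and every temperature $T=1/(na)$ with $n\ge4$ even. The same proof applies to the gauge group $U(N)$ used in ref. [5], with $N-1$ replaced by $N$.

Now let $N\to\infty$ with $r$ fixed and $N_f/N\to0$, allowing the couplings to vary with $N$ in any manner. Then $s/s_0\to0$, and
$$\bar g^2(T)N\to\frac{16\pi^2}5\qquad\text{at every such }T.\tag{3.17}$$
The coupling stays at its maximum and does not run. More quantitatively, since $90\ln5/\pi^2<15$, a large-$N$ model that attains a fraction $\eta$ of the free gluon entropy at temperature $T$ must have
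$$\frac{N_f}N\ge\frac\eta{15}\,(aT)^3(1-2aT).\tag{3.18}$$

There is also a consequence at zero temperature. Letting $n\to\infty$ at fixed $L$ in (3.15) shows that the vacuum energy per site varies with $L$ by at most $\Delta/a$. The Casimir energy of $N^2$ gluons in a small box is therefore absent as well.

*Checks.* First, the order $NN_f$ in (3.15) cannot be improved, even for $N_f\ll N$. Take $m=5$, and let $\rho$ be concentrated on the gauge orbit of $u\Phi_0$, where $\Phi_0$ is diagonal with distinct eigenvalues and $u$ is large. In unitary gauge the scalar action makes the links independent, and their distribution tends to Haar measure on the diagonal subgroup as $u\to\infty$. A link thus satisfies $\|U-1\|<\epsilon$ with probability at least $\frac12(\epsilon/\pi N)^{N-1}$.

The determinant is real by $\gamma_5$-hermiticity, and positive since $\|H\|<5$. It never exceeds its value $\det_0$ at $U=1$. This is the diamagnetic inequality [18], which follows by applying Hölder's inequality to the trace (3.10) at fixed links, in each direction in turn. When all links are within $\epsilon$ of the identity, the determinant is at least $(1-4\epsilon)^{4NN_f|\Lambda|}\det_0$. Choosing $\epsilon=1/(8N_f)$ gives
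$$\frac{\ln Z_\Lambda}{|\Lambda|}={\rm const}+\frac{\ln\det_0}{|\Lambda|}+O\big(N\ln(NN_f)\big),$$
with a constant independent of $\Lambda$. Free fermions have a nonzero pressure proportional to $NN_f$. For $N_f\gg\ln N$ the free energy therefore does vary with temperature by an amount of order $\Delta$.

Second, our bound must permit the known induction of gluons by many heavy flavors [6,7]. Take $\Phi=0$, $m=m_0\gg4$, and all sides of $\Lambda$ at least 6. Expanding in $H$, with $\|H\|\le4$ controlling the remainder, gives
$$\ln\det(m_0-H)={\rm const}+\frac{N_f}{m_0^4}\sum_p{\rm Re\,tr}\,U_p+O\big(NN_f|\Lambda|\,m_0^{-6}\big).$$
This is Wilson's action with $2/g_0^2=N_f/m_0^4$. At fixed $g_0^2N$, the error per site is of order $N^2/m_0^2$, and $N_f/N=2m_0^4/(g_0^2N)$ is independent of $N$. A number of flavors proportional to $N$ thus reproduces Wilson's free energy to any given accuracy. Eq. (3.18) shows that this growth with $N$ is also necessary, whatever interactions of the form (2.1) are added.

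*The derivative coupling with $c<0$.* This sign destroys the positivity used in (3.10), and we obtain a more restricted result. Suppose that $r=0$, that the field is cut off at $\mathrm{tr}\,\Phi^2\le R^2$, and that the fermions, if present, stay heavy: $m=m^\dagger\ge m_0>4$.

The determinant is then positive, and lies between $(1\mp4/m_0)^{4NN_f|\Lambda|}\prod_x(\det m_x)^4$. Up to these constant factors, $Z_\Lambda$ is a scalar partition function with site measure $d\nu'=d\rho\,(\det m)^4$ and symmetric link weight
$$w=K\,e^{-c(|\xi|^2-|\xi'|^2)^2}.$$
The gradient of $\ln w$ in either argument is at most $b=2R+4|c|R^3$.

Cover the range of $\xi$ by at most $(1+2Rb)^q$ cubes $C$ of side $1/b$, and choose an allowed point $\xi_C$ in each. An assignment of cubes to sites contributes $\prod_{\langle xy\rangle}F(C_x,C_y)$, to within a factor $e^{\pm8\sqrt q|\Lambda|}$, where
$$F(C,C')=[\nu'(C)\nu'(C')]^{1/8}\,w(\xi_C,\xi_{C'}).$$
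This product is at most $(\max F)^{4|\Lambda|}$, and a checkerboard assignment attains that value. Counting the assignments, we find that $|\Lambda|^{-1}\ln Z_\Lambda$ lies, for all even lattices, in one interval of length
$$\Delta'=4NN_f\ln\frac{m_0+4}{m_0-4}+16\sqrt q+q\ln(1+2Rb).\tag{3.19}$$
If $m_0$ is fixed and $R$ and $|c|$ grow no faster than a power of $N$, then $\Delta'=O(NN_f+N\ln N)$. For $N_f\ll N$ the pressure again has no temperature-dependent term of order $N^2$.

## 4. Conclusions

In the limit in which it can be solved, the mixed model is not QCD. Its entropy lacks the term of order $N^2$ that gluons would supply, at every temperature and for every choice of potential and Yukawa couplings. No point with $N_f/N=0$ belongs to the QCD side of the phase diagram, as the two-loop calculation of Cline and Paban suggested.

This settles two of their three open possibilities in that limit. Neither higher orders in the quartic coupling nor a transition at strong coupling can help, because (3.16) holds in every phase and at every critical point. The derivative interaction is excluded without restriction for $c>0$, and under the assumptions leading to (3.19) for $c<0$.

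The result has limits. It does not fix the sign of individual higher-order terms in the beta function, nor the position of the phase boundary at nonzero $N_f/N$. Because of the factor $(aT)^3$ in (3.18), it does not exclude a continuum limit taken at fixed $N$, with gluons appearing only at scales
$$aT\lesssim\big[(N_f+\ln N)/N\big]^{1/3}.$$
In particular it says nothing useful about $N=3$. This window closes when $N\to\infty$ is taken first with $N_f\ll N$, as it is in the saddle point solution.

One could also evade the bound by changing the model. A second, independent adjoint scalar would raise $q$ to order $N^2$, and interactions coupling several link variables would invalidate (3.10). Either change gives up the reduction to eigenvalues by one-link integrals. That reduction is what makes the model solvable, and through (3.6) it is also what leaves too few states for the gluons.
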